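\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Inhomogeneous Navier--Stokes equations with critical momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the small data theorems of Kato, of Cannone, Meyer and Planchon, and of Koch and Tataru, including uniqueness, to incompressible fluids with discontinuous density. If the density is close to a constant in $L^\infty$ and the momentum is small in $\dot B^{-1+d/p}_{p,\infty}$ for some $d<p<\infty$, there is a unique global solution. In the plane, for $p$ near $2$, the density need not be close to a constant. We reach $BMO^{-1}$ under a condition on the oscillation of the density which allows patches, and we show that the Koch--Tataru estimate fails if this condition is dropped.
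\end{abstract}

\maketitle

\section{Introduction}

For a viscous incompressible fluid of constant density, a small initial velocity in a suitable scaling invariant space generates a unique global solution. Fujita and Kato \cite{FK} proved this in $\dot H^{1/2}(\R^3)$, and Kato \cite{Kato} in $L^d(\R^d)$. Cannone, Meyer and Planchon (see \cite{Can}) passed to the spaces $\dot B^{-1+d/p}_{p,\infty}$, $d<p<\infty$. These have negative regularity, so large but oscillating data become admissible. Koch and Tataru \cite{KT} reached $BMO^{-1}$, and Bourgain and Pavlovi\'c \cite{BP} proved ill-posedness in the larger space $\dot B^{-1}_{\infty,\infty}$.

A mixture of fluids of different densities is described by the system
\begin{equation}\label{INS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\qquad \dv u=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)-\Delta u+\nabla P=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,m_0),
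\end{cases}
\end{equation}
on $(0,\infty)\times\R^d$, $d\ge2$. When the product makes sense, $m_0=\rho_0u_0$. The system is invariant under the scaling which sends $\rho$ to $\rho(\lambda^2t,\lambda x)$ and $u$ to
\begin{equation}\label{scale}
u_\lambda(t,x)=\lambda u(\lambda^2t,\lambda x).
\end{equation}
Thus $L^\infty$ is the natural space for the density. Finite energy weak solutions exist in this generality, see Lions \cite{Lions}.

The critical theory of \eqref{INS} began with continuous densities, in the works of Danchin \cite{Dan} and of Abidi and Paicu \cite{AP}. Danchin and Mucha \cite{DM} proved existence and uniqueness for small $u_0\in\dot B^{-1+d/p}_{p,1}$, $p<2d$, when $\rho_0-1$ is a small multiplier of that space. This allows small jumps across regular interfaces. With $\rho_0-1$ merely small in $L^\infty$, Huang, Paicu and Zhang \cite{HPZ} obtained existence for $u_0\in\dot B^{-1+d/p}_{p,r}$, $p<d$, and uniqueness under additional regularity. Danchin and Wang \cite{DW} obtained uniqueness results for $r=1$. In spaces based on $L^2$, the density need not be close to a constant: Hao, Shao, Wei and Zhang \cite{HSWZ} treated $L^2(\R^2)$ and $\dot H^{1/2}(\R^3)$, and $\dot B^{1/2}_{2,\infty}(\R^3)$ is treated in \cite{HSWZZ}. For $d\ge3$, all of these results on merely bounded densities require a velocity of positive regularity. They do not contain Kato's theorem.

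The endpoint $BMO^{-1}$ has also been studied. Danchin and Vasilyev \cite{DV} constructed solutions for velocities in a subspace of it. Very recently, Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{HN} constructed three-dimensional solutions with velocity in $VMO^{-1}$. They note that the fixed point argument of \cite{KT} does not extend to their setting, and that their existence proof does not give uniqueness. As far as we know, it has remained open whether the three classical theorems beyond Fujita--Kato hold for \eqref{INS}.

Let us explain the obstacles. Write $a=\rho-1$, and consider exponents on the Ladyzhenskaya--Prodi--Serrin line
\begin{equation}\label{LPS}
\frac2q+\frac dp=1,\qquad d<p<\infty .
\end{equation}
One expects $\norm{u(t)}_p\sim t^{-1/q}$. The usual perturbation term $a\,\partial_tu$ then has size $t^{-1-1/q}$, which is not integrable. One can use $\partial_t(au)$ instead. This requires maximal regularity in the norm of $u$ itself, which is not available for Kato's norm $\sup_tt^{1/q}\norm{u(t)}_p$. Moreover, comparing two transported densities costs one derivative, and $\nabla u$ need not belong to $L^1_tL^\infty_x$. At the endpoint $p=\infty$, the Leray projector is unbounded as well.

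We start from an idea of Nam \cite{Nam}, who studied stochastic differential equations with drifts on the line \eqref{LPS}. He keeps the exponents $p,q$ and refines the time integrability to a Lorentz space. Maximal regularity survives by real interpolation. The critical kernel $t^{-1/q'}$ belongs to $L^{q',\infty}$, and pairing it with $L^{q,1}$ gives a Lipschitz bound. We apply this to the conservative form of \eqref{INS} in $L^{q,r}_tL^p_x$. Combined with an identity which removes the loss of a derivative, it produces a contraction for every $p<\infty$. In the second part of the paper we construct an endpoint space in which the same contraction works, and obtain the Koch--Tataru theorem.

Section \ref{s2} states the results. Section \ref{s3} treats the line \eqref{LPS}, and Section \ref{s4} treats the endpoint. Appendix \ref{sA} lists the standard facts that we use.

We write $\norm{\cdot}_p$ for the norm of $L^p(\R^d)$ and $\PP$ for the Leray projector. Our convention is $\dv(v\otimes u)=\sum_j\partial_j(v_ju)$, so that $(v\otimes u):\nabla\varphi=u\cdot(v\cdot\nabla\varphi)$. A \emph{test field} is a divergence free $\varphi\in C_c^\infty([0,\infty)\times\R^d;\R^d)$. Constants in $\lesssim$ depend only on the fixed parameters of the theorem being proved.

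\section{Main results}\label{s2}

A bounded function cannot be multiplied by a general distribution of negative regularity. We therefore prescribe the momentum, as in \cite{Lions}.

\begin{definition}\label{def}
Let $\rho_0$ be bounded and bounded away from zero. A \emph{solution} of \eqref{INS} is a pair $(\rho,u)$ with the following properties.\\
(i) $\rho\in C([0,\infty);L^1_{loc})$, $\rho(0)=\rho_0$, and $\operatorname{ess\,inf}\rho_0\le\rho\le\operatorname{ess\,sup}\rho_0$.\\
(ii) $u\in L^2_{loc}([0,\infty)\times\R^d)$ and $\nabla u\in L^1_{loc}((0,\infty)\times\R^d)$.\\
(iii) The first line of \eqref{INS} holds in distributions, and for every test field $\varphi$,
\[
\iint\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+u\cdot\Delta\varphi\,dx\,dt+\langle m_0,\varphi(0)\rangle=0 .
\]
\end{definition}

For $p,q$ as in \eqref{LPS} and $1\le r\le\infty$, set
\[
X_r=L^{q,r}((0,\infty);L^p),\qquad
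\norm{u}_{V_r}=\norm{u}_{X_r}+\norm{t\partial_tu}_{X_r}+\norm{t\nabla^2u}_{X_r},\qquad
B_r=\dot B^{-1+d/p}_{p,r}.
\]
Since $\norm{e^{t\Delta}m}_p$ is nonincreasing, the heat characterization of Besov spaces gives $\norm{m}_{B_r}\sim\norm{e^{t\Delta}m}_{X_r}$.

\begin{theorem}\label{T1}
Let $d\ge2$, assume \eqref{LPS}, and fix $r\in[1,\infty]$. There are $c,C,\eps>0$, depending on $d,p,r$ and satisfying $Cc\le\eps$, with the following property. If
\[
\norm{\rho_0-1}_\infty+\norm{m_0}_{B_\infty}\le c,
\]
then \eqref{INS} has a solution with $\norm{u}_{V_\infty}\le C\norm{m_0}_{B_\infty}$. Moreover:\\
(i) It coincides with every solution $(\rho_1,u_1)$ with the same data such that either $\norm{u_1}_{X_\infty}\le\eps$ or $u_1\in L^q(0,T;L^p)$ for all $T<\infty$. The map $m_0\mapsto u$ is Lipschitz from $B_\infty$ to $X_\infty$.\\
(ii) If $m_0\in B_r$, then $\norm{u}_{V_r}\le C\norm{m_0}_{B_r}$. For $r=1$ we also have $\nabla u\in L^1(0,\infty;L^\infty)$.\\
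(iii) If $m_0=\rho_0u_0$ with $u_0\in L^d$ and $\dv u_0=0$, then $u\in C_b([0,\infty);L^d)$ and $u(0)=u_0$.
\end{theorem}

Since $L^{d,\infty}\subset B_\infty$, the theorem applies to $m_0=\rho_0u_0$ whenever $u_0$ is small in $L^{d,\infty}$. This covers small data in $L^d$ and in all the critical Besov spaces of positive regularity. Part (iii) is Kato's theorem. By uniqueness, homogeneous data give self-similar solutions. In the plane, the density may have jumps of any size.

\begin{theorem}\label{T2}
Let $d=2$ and $0<\rho_*\le\rho^*<\infty$. There are $p>2$ and $c,\eps>0$ such that, if $\rho_*\le\rho_0\le\rho^*$ and $\norm{m_0}_{B_\infty}\le c$, then \eqref{INS} has exactly one solution with $\sup_tt^{1/q}\norm{u(t)}_p\le\eps$.
\end{theorem}

For the endpoint, recall the norms of \cite{KT}:
\[
\norm{u}_{KT}=\sup_{t>0}\sqrt t\,\norm{u(t)}_\infty+\sup_{x,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|u|^2\Big)^{1/2},
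\qquad \norm{m}_{BMO^{-1}}\sim\norm{e^{t\Delta}m}_{KT}.
\]
For $0<\alpha\le1$ and $\ell\in\{1,\infty\}$, we measure the density by
\[
[a]_{\alpha,\ell}=\norm{a}_\infty+\sup_{x}\ \sup_{0<|h|\le R<\ell}\Big(\frac R{|h|}\Big)^{\alpha}R^{-d}\int_{B(x,R)}|a(y+h)-a(y)|\,dy .
\]
A \emph{bump of radius $R$} is a function $\phi$, supported in a ball of radius $R$, with $|\phi(x)-\phi(y)|\le R^{-d-1/2}|x-y|^{1/2}$. In particular $|\phi|\le R^{-d}$.

\begin{theorem}\label{T3}
Let $d\ge2$ and $0<\alpha\le1$. There are $c,C,\eps,\theta>0$, depending on $d,\alpha$, such that the following statements hold.\\
(i) Suppose that $[\rho_0-1]_{\alpha,\infty}+\norm{m_0}_{BMO^{-1}}\le c$. Then \eqref{INS} has exactly one solution such that $\norm{u}_{KT}\le\eps$ and, for some $M<\infty$,
\begin{equation}\label{decay}
\Big|\int u(t)\phi\,dx\Big|\le\frac M{\sqrt t}\Big(\frac{\sqrt t}R\Big)^\theta
\quad\text{for all $t>0$ and all bumps $\phi$ of radius }R\ge\sqrt t .
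\end{equation}
It satisfies $\norm{u}_{KT}\le C\norm{m_0}_{BMO^{-1}}$.\\
(ii) Suppose that $m_0\in L^2$ and that, with $\beta=1/(d+3)$,
\[
[\rho_0-1]_{\alpha,1}+\norm{m_0}_{BMO^{-1}}+\norm{m_0}_2^{\beta}\norm{m_0}_{BMO^{-1}}^{1-\beta}\le c .
\]
Then \eqref{INS} has exactly one solution with $\norm{u}_{KT}\le\eps$ and $u\in L^\infty(0,\infty;L^2)$.
\end{theorem}

Some condition like \eqref{decay} is needed even for constant density, to exclude velocities depending only on $t$. The quantity $[a]_{\alpha,\infty}$ is scaling invariant. It is finite for the indicator function of a half space or of a bounded Lipschitz domain. It is also finite for $a\in L^\infty\cap\dot B^{d/s}_{s,\infty}$, $d<s<\infty$, with $\alpha=d/s$. The quantity $[a]_{\alpha,1}$ is finite for every bounded $\alpha$-H\"older function. Since
\[
[a]_{\alpha/2,\ell}\lesssim\norm{a}_\infty^{1/2}[a]_{\alpha,\ell}^{1/2},
\]
only $\norm{\rho_0-1}_\infty$ has to be small once a bound on $[\rho_0-1]_{\alpha,\ell}$ is given.

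Unlike Theorem \ref{T1}, the estimate in Theorem \ref{T3}(i) does not hold for all densities close to $1$.

\begin{proposition}\label{P}
Let $\rho_0=1+\gamma\cos x_1$, where $\gamma>0$ is sufficiently small. For every $M$ there is a Schwartz field $m$ with the following property. For all small $\nu>0$, the solution given by Theorem \ref{T1} with $p=2d$ and $m_0=\nu m$ satisfies
\[
\sup_{t>0}\sqrt t\,\norm{u(t)}_\infty>M\norm{m_0}_{BMO^{-1}} .
\]
\end{proposition}

We do not treat vacuum, large variations of the density in dimension $d\ge3$, or local solutions for large data. Thus our results do not contain all of \cite{HSWZ} or \cite{HN}.

Besides \cite{Nam}, the proofs draw on several sources. Solving the constant density equations in $L^q_tL^p_x$ goes back to Fabes, Jones and Rivi\`ere \cite{FJR}. Maximal regularity with Lorentz norms in time was used for fluids in \cite{DMT,DW}, at the level of $\partial_tu$ and $\nabla^2u$. Estimating the difference of two densities with one derivative less is the method of \cite{Hoff,HSWZ}. Our field $\eta$ in Section \ref{s33} is a weighted form of the Lagrangian displacement of hydrodynamic stability theory. Theorem \ref{T2} uses the perturbation of the sharp $L^2$ constant known from reaction--diffusion systems \cite{CDF}. In Section \ref{s4}, the use of local $L^p$ norms and of an energy estimate for the Carleson norm follows Koch and Lamm \cite{KL}.

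\section{Well-posedness on the critical line}\label{s3}

In this section $X=X_\infty$ and $V=V_\infty$. Section \ref{s31} contains the estimates for the Stokes system. In Section \ref{s32} we solve the momentum equation with a prescribed transport velocity. In Section \ref{s33} we compare two such solutions, and Section \ref{s34} completes the proofs of Theorems \ref{T1} and \ref{T2}.

\subsection{Associated Stokes estimates}\label{s31}
Define
\[
\cH f(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad \cR f=\partial_t\cH\PP f,\qquad \cB F=\PP\dv\cH F .
\]
These operators are causal: their values on $(0,T)$ depend only on the input on $(0,T)$.

\begin{proposition}\label{est}
For $1\le r\le\infty$ and divergence free $v$ in \eqref{conv}, we have
\begin{gather}
\norm{\cR f}_{X_r}+\norm{t^{-1}\cH\PP f}_{V_r}\lesssim\norm{f}_{X_r},\label{max}\\
\norm{\cB F}_{X_r}\lesssim\norm{v}_{X}\norm{w}_{X_r}\quad\text{if }|F|\le|v||w|,\label{bil}\\
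\norm{t\,v\cdot\nabla u}_{X_r}\lesssim\norm{v}_{V}\norm{u}_{V_r},\label{conv}\\
\sqrt t\,\norm{v(t)}_\infty+\int_t^{2t}\norm{\nabla v(s)}_\infty\,ds\lesssim\norm{v}_V.\label{lip}
\end{gather}
Also, $t^{1/q}\norm{v(t)}_p\lesssim\norm{v}_V$ and $\norm{\nabla u}_{L^1_tL^\infty_x}\lesssim\norm{u}_{V_1}$.
\end{proposition}

\begin{proof}
Let $U=\cH\PP f$. As in \cite[Section 3.2]{Nam}, real interpolation of Proposition \ref{Amax} in the time exponent bounds $\partial_tU$ and $\nabla^2U$ in $X_r$. Next,
\begin{equation}\label{hardy}
t^{-1}U(t)=\int_0^1(\partial_tU)(\sigma t)\,d\sigma,\qquad t\partial_t(t^{-1}U)=\partial_tU-t^{-1}U .
\end{equation}
The time dilation $g\mapsto g(\sigma\,\cdot)$ has norm $\sigma^{-1/q}$ on $X_r$, so \eqref{max} follows.

The operator $\PP\dv e^{t\Delta}$ maps $L^{p/2}$ to $L^p$ with norm $\lesssim t^{-1/2-d/(2p)}=t^{-1/q'}$. This function of $t$ lies in $L^{q',\infty}$, and \eqref{oneil} gives \eqref{bil}.

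By scaling, it suffices to prove \eqref{lip} and the bound on $\norm{v(t)}_p$ for $t=1$. By \eqref{L2}, $\norm{v}_V$ controls $v$ in $H^1(1,2;L^p)\cap L^2(1,2;W^{2,p})$. Now use Proposition \ref{Aemb}(i) and $W^{2,p}\subset C^1_b$.

Finally, the interpolation and Sobolev inequalities at scale $\sqrt t$ give
\begin{equation}\label{GN}
\sqrt t\,\norm{\nabla u(t)}_p+t^{1/q'}\norm{\nabla u(t)}_\infty\lesssim\norm{u(t)}_p+t\norm{\nabla^2u(t)}_p .
\end{equation}
Together with \eqref{lip}, this proves \eqref{conv}. Pairing $t^{-1/q'}\in L^{q',\infty}$ with the right side of \eqref{GN}, taken in $L^{q,1}$, proves the last assertion.
\end{proof}

\begin{lemma}\label{mild}
Let $m\in B_\infty$ and $w,g\in X$. Let $F$ be a finite sum of tensors as in \eqref{bil}, and let $0<T\le\infty$. Then
\begin{equation}\label{duh}
w=\PP e^{t\Delta}m-\cR g-\cB F\quad\text{on }(0,T)
\end{equation}
if and only if $\dv w=0$ on $(0,T)$ and, for all test fields supported in $\{t<T\}$,
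\[
\iint(w+g)\cdot\partial_t\varphi+w\cdot\Delta\varphi+F:\nabla\varphi+\langle m,\varphi(0)\rangle=0 .
\]
\end{lemma}

\begin{proof}
Put $U=\cH\PP g$. Then $\PP g-\cR g=-\Delta U$ vanishes at $t=0$ as a distribution, and its time derivative is $-\Delta\cR g$. Together with Duhamel's formula and $\PP\varphi=\varphi$, this shows that the right side of \eqref{duh} satisfies the weak formulation.

Let $h\in X$ be the difference of two divergence free weak solutions. Its curl, extended by zero to $t<0$, solves the heat equation for $t<T$. Since $h$ is uniformly locally square integrable, interior estimates show that the curl is bounded on bounded time intervals. Hence it vanishes. So $h(t)$ is harmonic and belongs to $L^p$, which gives $h=0$.
\end{proof}

\subsection{Existence of a solution to the linear system}\label{s32}
For a small $\eps>0$, let
\[
\cK=\{v:\ \dv v=0,\ \norm{v}_V\le\eps\}.
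\]
The norm of $X$ is lower semicontinuous under convergence in distributions, so $\cK$ is closed in $X$. By \eqref{lip}, each $v\in\cK$ has a measure preserving $C^1$ flow $\Phi_{s,t}$ from time $s>0$ to time $t>0$. For small $\eps$, Gronwall's inequality gives
\begin{equation}\label{flow}
|\Phi_{t,s}(x)-x|\le\sqrt t,\qquad|\nabla\Phi_{s,t}|\lesssim(t/s)^{1/4},\qquad0<s\le t .
\end{equation}
As $s\to0$, the maps $\Phi_{t,s}$ converge uniformly to a measure preserving map $\Phi_{t,0}$. Set $\rho_v(t)=\rho_0\circ\Phi_{t,0}$. This solves the continuity equation with velocity $v$. Approximating $\rho_0$ by continuous functions, we see that it satisfies Definition \ref{def}(i).

If $\norm{\rho_0-1}_\infty$ is small, every density $\rho=1+a$ as in Definition \ref{def}(i) satisfies
\begin{equation}\label{mult}
\norm{\cR(af)}_X\le\kappa\norm{f}_X,\qquad\norm{a\cR f}_X\le\kappa\norm{f}_X,\qquad\norm{\rho f}_X\lesssim\norm{f}_X
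\end{equation}
with $\kappa=1/2$. Any fixed $\kappa<1$ would suffice below, with $\eps$ depending on it.

\begin{proposition}\label{lin}
Let $v\in\cK$, $\rho=\rho_v$ and $D=\partial_t+v\cdot\nabla$. There is a unique divergence free $u\in X$ such that
\begin{equation}\label{weak}
\iint\rho u\cdot D\varphi+u\cdot\Delta\varphi+\langle m_0,\varphi(0)\rangle=0
\end{equation}
for all test fields. It satisfies $\norm{u}_V\lesssim\norm{\PP e^{t\Delta}m_0}_X$.
\end{proposition}

\begin{proof}
By Lemma \ref{mild}, the problem is equivalent to
\begin{equation}\label{N1}
u=\PP e^{t\Delta}m_0-\cR(au)-\cB(\rho v\otimes u).
\end{equation}
The operator acting on $u$ on the right has norm at most $\kappa+C\eps<1$. A Neumann series gives a unique solution in $X$, with the stated bound for $\norm{u}_X$.

To obtain the derivatives, we solve
\begin{equation}\label{N2}
f=\rho u-a\cR f-\rho v\cdot\nabla\cH\PP f .
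\end{equation}
By \eqref{max}, \eqref{conv} and \eqref{mult}, a second Neumann series gives a solution with $\norm{f}_X\lesssim\norm{u}_X$. Let $U=\cH\PP f$, so that $\norm{t^{-1}U}_V\lesssim\norm{u}_X$. It remains to show that $U=tu$.

Since $\partial_tU-\Delta U=\PP f$, the field $\rho DU-\Delta U-\rho u$ annihilates test fields. The continuity equation gives $\iint\rho D(U\cdot\varphi)=0$. There is no contribution from $t=0$, because $U/t$ is locally integrable. Therefore
\[
\iint\rho U\cdot D\varphi+U\cdot\Delta\varphi+\rho u\cdot\varphi=0 .
\]
Using $t\varphi$ in \eqref{weak}, we find the same identity for $tu$. For $T<\infty$, the field $h=(U-tu)\1_{(0,T)}$ belongs to $X$. Lemma \ref{mild} gives $h=-\cR(ah)-\cB(\rho v\otimes h)$ on $(0,T)$. Hence $\norm{h}_X\le(\kappa+C\eps)\norm{h}_X$, and $h=0$.
\end{proof}

\subsection{The difference of two solutions}\label{s33}
Let $v_2\in\cK$, with flow $\Phi$, density $\rho_2=\rho_{v_2}$ and material derivative $D=\partial_t+v_2\cdot\nabla$. Let $v_1\in X$ be divergence free. Let $\rho_1=1+a_1$ satisfy Definition \ref{def}(i) and the continuity equation with velocity $v_1$. Put $z=v_1-v_2$ and
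\begin{equation}\label{eta}
\eta(t)=-\int_0^t\big[\nabla\Phi_{s,t}\,(\rho_1z)(s)\big]\circ\Phi_{t,s}\,ds .
\end{equation}
Along almost every trajectory of $v_2$, this field is locally absolutely continuous for $t>0$, and
\begin{equation}\label{Deta}
D\eta=\eta\cdot\nabla v_2-\rho_1z .
\end{equation}

\begin{lemma}\label{Leta}
We have $\eta/t\in L^2_{loc}([0,\infty)\times\R^d)$, and for $u\in V$,
\begin{equation}\label{etaest}
\norm{\eta\cdot\nabla u}_X+\norm{\cB(\eta\otimes Du)}_X\lesssim\norm{z}_X\norm{u}_V .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{flow}, the Cauchy--Schwarz inequality and \eqref{L2},
\begin{equation}\label{etap}
\norm{\eta(t)}_p\lesssim\int_0^t(t/s)^{1/4}\norm{z(s)}_p\,ds\lesssim t^{1/q'}\norm{z}_X .
\end{equation}
The first term in \eqref{etaest} is now controlled by \eqref{GN}. Also $\norm{\eta/t}_X\lesssim\norm{z}_X$, and $\norm{tDu}_X\lesssim\norm{u}_V$ by \eqref{conv}. Thus \eqref{bil} controls the second term.
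\end{proof}

The next identity eliminates $\rho_1-\rho_2$ without putting a derivative on $\eta$ or $z$. It also keeps the momentum equation in conservative form.

\begin{lemma}\label{key}
We have $\rho_1-\rho_2=\dv\eta$. For every $u\in V$ and every test field $\varphi$,
\begin{equation}\label{id}
\iint(\rho_1-\rho_2)u\cdot D\varphi+\rho_1u\cdot(z\cdot\nabla\varphi)
=\iint Du\cdot(\eta\cdot\nabla\varphi)-(\eta\cdot\nabla u)\cdot D\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The function $\delta=\rho_1-\rho_2$ satisfies $\partial_t\delta+\dv(\delta v_2)=-\dv(\rho_1z)$. Given $\psi\in C_c^\infty(\R^d)$, test this equation on $[\tau,t]$ with $\psi_s=\psi\circ\Phi_{s,t}$. We get
\[
\int\delta(t)\psi-\int\delta(\tau)\psi_\tau=\int_\tau^t\!\!\int\rho_1z\cdot\nabla\psi_s\,dx\,ds .
\]
The functions $\psi_\tau$ are uniformly bounded and supported in a fixed ball, and $\delta(\tau)\to0$ in $L^1_{loc}$. After a change of variables, the right side tends to $-\int\eta(t)\cdot\nabla\psi$ as $\tau\to0$. Hence $\delta=\dv\eta$.

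Suppose first that $\varphi$ vanishes near $t=0$. Then
\[
\iint\delta\,u\cdot D\varphi=-\iint(\eta\cdot\nabla u)\cdot D\varphi-\iint u\cdot(\eta\cdot\nabla D\varphi).
\]
By \eqref{Deta},
\[
\eta\cdot\nabla D\varphi=D(\eta\cdot\nabla\varphi)+\rho_1z\cdot\nabla\varphi .
\]
Insert this and integrate $D$ by parts along the trajectories of $v_2$. This is allowed because the flow is measure preserving and locally bi-Lipschitz for $t>0$, and $u\in H^1_{loc}$ there. We obtain \eqref{id}.

For general $\varphi$, apply this to $\chi(t/\tau)\varphi$, where $\chi$ is smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. All integrands in \eqref{id} are integrable up to $t=0$, since $u$, $v_2$, $z$, $tDu$, $\eta/t$ and $\eta\cdot\nabla u$ are locally square integrable. The additional term is
\[
\iint\tau^{-1}\chi'(t/\tau)\,(\delta u+\eta\cdot\nabla u)\cdot\varphi=-\iint\tau^{-1}\chi'(t/\tau)\,u\cdot(\eta\cdot\nabla\varphi).
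\]
It is bounded by $C\int_0^\tau\!\int|u|\,|\eta/t|\,|\nabla\varphi|$, which tends to zero.
\end{proof}

\begin{proposition}\label{diff}
Let $u_1\in X$ and $u_2\in\cK$ be divergence free solutions of \eqref{weak} with coefficients $(\rho_1,v_1)$, $(\rho_2,v_2)$ and momenta $m_1$, $m_2$. Then $w=u_1-u_2$ satisfies
\begin{equation}\label{w}
\begin{split}
w={}&\PP e^{t\Delta}(m_1-m_2)-\cR(a_1w-\eta\cdot\nabla u_2)\\
&-\cB\big(\rho_1v_1\otimes w+\eta\otimes Du_2-v_2\otimes(\eta\cdot\nabla u_2)\big).
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{contr}
(1-\kappa)\norm{w}_X\le\norm{\PP e^{t\Delta}(m_1-m_2)}_X+\norm{\cB(\rho_1v_1\otimes w)}_X+C\eps\norm{z}_X .
\end{equation}
\end{proposition}

\begin{proof}
The difference of the first terms in the two weak formulations is
\[
\rho_1w\cdot(\partial_t\varphi+v_1\cdot\nabla\varphi)+(\rho_1-\rho_2)u_2\cdot D\varphi+\rho_1u_2\cdot(z\cdot\nabla\varphi).
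\]
Apply \eqref{id} to the last two terms, and then Lemma \ref{mild}. This gives \eqref{w}. The estimate follows from \eqref{max}, \eqref{bil}, \eqref{mult} and \eqref{etaest}.
\end{proof}

By causality, the same proof works on any interval $(0,T)$, with $v_1$, $u_1$, $z$ and $w$ multiplied by $\1_{(0,T)}$.

\subsection{Existence and uniqueness for the nonlinear system}\label{s34}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1. Existence.} Fix $\eps$ small, and then $c$ much smaller. By Proposition \ref{lin}, the map $v\mapsto u$ sends $\cK$ into itself. By \eqref{contr} and \eqref{bil}, we have $(1-\kappa-C\eps)\norm{w}_X\le C\eps\norm{z}_X$. So the map is a contraction for the norm of $X$. Its fixed point $u$ gives a solution $(\rho_u,u)$.

\emph{Step 2. Proof of (i).} For two solutions of \eqref{INS} we have $v_i=u_i$ and $z=w$. If $\norm{u_1}_X\le\eps$, then \eqref{contr} gives $\norm{w}_X\lesssim\norm{m_1-m_2}_{B_\infty}$. For equal data this yields $w=0$, then $\eta=0$, and then $\rho_1=\rho_2$.

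Suppose instead that $u_1\in L^q(0,T;L^p)$ for all $T$. Assume that $w=0$ on $(0,T_0)$ for some $T_0\ge0$. Choose $T>T_0$ with $\norm{u_1\1_{(T_0,T)}}_X\le\eps$. Only this part of $u_1$ enters the product $u_1\otimes w$ on $(0,T)$. Hence \eqref{contr} gives $w=0$ on $(0,T)$. It follows that $w=0$ for all times.

\emph{Step 3. Proof of (ii).} Fix the coefficients $v=u$ and $\rho=\rho_u$ in \eqref{N1} and \eqref{N2}. By Proposition \ref{est}, both Neumann series also converge in $X_r$. Thus $\norm{u}_{V_r}\lesssim\norm{m_0}_{B_r}$. For $r=1$, use the last assertion of that proposition.

\emph{Step 4. Proof of (iii).} For $b\in\{2,d\}$, let $Z_b$ be the space with norm
\[
\norm{f}_{Z_b}=\sup_{T>0}T^{-1/2}\norm{f}_{L^2(0,T;L^b)} .
\]
This norm is invariant under time dilations. Proposition \ref{Amax} and \eqref{hardy} give \eqref{max} with $Z_b$ in place of $X_r$. If $\sqrt t\,\norm{v(t)}_\infty\lesssim\eps$, then $\norm{tv\cdot\nabla g}_b\lesssim\eps(\norm{g}_b+t\norm{\nabla^2g}_b)$, and
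\begin{equation}\label{Zb}
\norm{\cB(\rho v\otimes g)(t)}_b\lesssim\eps\int_0^1\frac{\norm{g(\sigma t)}_b}{\sqrt{\sigma(1-\sigma)}}\,d\sigma .
\end{equation}
So for $m_0\in L^b$ both Neumann series converge in $Z_b$, and $u,t\partial_tu\in Z_b$. For $h\in L^b$ we have
\begin{equation}\label{sup}
\sup_{T\le t\le2T}\norm{u(t)-h}_b^2\le\frac1T\int_T^{2T}\norm{u-h}_b^2\,dt+2\int_T^{2T}\norm{u-h}_b\norm{\partial_tu}_b\,dt .
\end{equation}
Taking $h=0$, we conclude that $u\in C_b((0,\infty);L^b)$.

Now take $b=d$, and put $N(f)=\limsup_{T\to0}T^{-1/2}\norm{f}_{L^2(0,T;L^d)}$. By \eqref{sup}, it remains to prove $N(u-u_0)=0$. If $g$ does not depend on time, then $\cR g=e^{t\Delta}\PP g$. With $a_0=\rho_0-1$, equation \eqref{N1} therefore reads
\[
u=e^{t\Delta}u_0-\cR\big(a(u-u_0)+(a-a_0)u_0\big)-\cB\big(\rho u\otimes(u-u_0)\big)-\cB(\rho u\otimes u_0).
\]
We have $N((a-a_0)u_0)=0$, since $a(t)\to a_0$ boundedly and in $L^1_{loc}$. For $h\in C_c^\infty$, the bound $\norm{u(t)}_p\lesssim t^{-1/q}$ gives $\norm{\cB(\rho u\otimes h)(t)}_d\le C_ht^{1/2-1/q}\to0$. By density and \eqref{Zb}, $N(\cB(\rho u\otimes u_0))=0$. Hence $N(u-u_0)\le C(c+\eps)N(u-u_0)$, which finishes the proof.
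\end{proof}

\begin{remark}\label{scheme}
Step 1 and the first paragraph of Step 2 use only the following facts about $X$.
\begin{itemize}
\item It is a Banach space embedded in $L^2_{loc}([0,\infty)\times\R^d)$, with a lower semicontinuous norm.
\item $\norm{\chi(t)f}_X\le\norm{\chi}_\infty\norm{f}_X$ for bounded functions $\chi$ of time.
\item $\PP e^{t\Delta}m_0$ is small in $X$.
\item The estimates \eqref{max}--\eqref{lip} and \eqref{mult} hold, as do Lemmas \ref{mild} and \ref{Leta}, and elements of $V$ are $C^1$ in $x$ for almost every $t$.
\end{itemize}
Here $V$ is built from $X$ as before. In \eqref{bil}, the factor $\norm{v}_X$ may be replaced by any quantity controlled by $\norm{v}_V$. Uniqueness then holds among the solutions in $X$ for which that quantity is small and \eqref{mult} and Lemma \ref{Leta} are valid.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\bar\rho=(\rho_*+\rho^*)/2$, and replace $(\rho,u)$ by $(\rho/\bar\rho,\bar\rho u)(\bar\rho t,x)$. We may then assume that $\norm{\rho_0-1}_\infty\le k:=(\rho^*-\rho_*)/(\rho^*+\rho_*)<1$.

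Let $C_p$ be the norm of $\cR$ on $L^2_tL^p_x$. The symbol of $\cR$ is $i\tau(i\tau+|\xi|^2)^{-1}\PP(\xi)$, so $C_2\le1$. By complex interpolation, $\limsup_{p\to2}C_p\le1$. Fix $p>2$ with $\kappa=kC_p<1$. We replace the Lorentz norm by the weaker norm suggested by \eqref{L2},
\[
\norm{f}_X=\sup_{T>0}T^{1/q-1/2}\norm{f}_{L^2(0,T;L^p)} .
\]
By causality, $\cR$ has norm at most $C_p$ on this space. This is \eqref{mult}. Time dilations still have norm $\sigma^{-1/q}$, so Proposition \ref{Amax} and \eqref{hardy} give \eqref{max}. The proofs of \eqref{conv}, \eqref{lip}, \eqref{etap} and Lemma \ref{mild} are unchanged. So is the proof of $K(v):=\sup_tt^{1/q}\norm{v(t)}_p\lesssim\norm{v}_V$. If $|F|\le|v||w|$, then
\[
\norm{\cB F(t)}_p\lesssim K(v)\int_0^1(1-\sigma)^{-1/q'}\sigma^{-1/q}\norm{w(\sigma t)}_p\,d\sigma .
\]
Since $2/q<1$, we get $\norm{\cB F}_X\lesssim K(v)\norm{w}_X$. By \eqref{etap}, $K(\eta/t)\lesssim\norm{z}_X$, so Lemma \ref{Leta} holds as well. Remark \ref{scheme} now applies.
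\end{proof}

\section{Well-posedness at the Koch--Tataru endpoint}\label{s4}

At low frequencies $\cR$ acts like $\PP$, which is not bounded on $L^\infty$. The divergence is logarithmic, so a small power decay of spatial averages removes it. In Section \ref{s41} we build this decay into the norm. In Section \ref{s42} we show that it is preserved by multiplication with the density. Section \ref{s43} treats finite energy data, and Section \ref{s44} proves Proposition \ref{P}.

\subsection{Construction of the function space}\label{s41}
Fix $p=2d+6$ and $I=(1,2)$. Lowering $\alpha$ weakens the hypotheses, so we assume $\alpha\le2/p$. Put $\theta=\alpha/2$ and
\[
\norm{f}_{b,J}=\sup_x\norm{f}_{L^b(J\times B(x,1))},\qquad
\langle f\rangle=\sup_{R\ge1}\,\sup_\phi\,R^\theta\Big\lVert\int f(\cdot,x)\phi(x)\,dx\Big\rVert_{L^p(I)},
\]
where $\phi$ runs over the bumps of radius $R$. With $f_\lambda$ as in \eqref{scale}, define
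\[
|f|_X=\sup_{\lambda>0}\big(\norm{f_\lambda}_{2,(0,2)}+\norm{f_\lambda}_{p,I}\big),\qquad
\norm{f}_X=|f|_X+\sup_{\lambda>0}\langle f_\lambda\rangle .
\]
This space has the first two properties in Remark \ref{scheme}, and $|f|_X\lesssim\norm{f}_{KT}$. By scaling invariance, it is enough to estimate the quantities with $\lambda=1$ in what follows.

For $0<\sigma\le1$ and $\lambda=\sqrt\sigma$, we have $f(\sigma t,x)=\lambda^{-1}f_\lambda(t,x/\lambda)$. Covering a unit ball by balls of radius $\lambda$ and rescaling the bumps, we obtain
\begin{equation}\label{dil}
|f(\sigma\,\cdot)|_X\lesssim\sigma^{-1/2}|f|_X,\qquad\langle f(\sigma\,\cdot)\rangle\le\sigma^{(\theta-1)/2}\norm{f}_X .
\end{equation}
Summing the second bound over the intervals $(\sigma,2\sigma)$, $\sigma=2^{-k}$, gives
\begin{equation}\label{avg}
\Big\lVert\int f\phi\,dx\Big\rVert_{L^2(0,2)}\lesssim R^{-\theta}\norm{f}_X\quad\text{for bumps of radius }R\ge1 .
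\end{equation}

\begin{lemma}\label{crit}
(a) If $f=\dv G$, then $\langle f\rangle\lesssim\norm{f}_{p,I}+\norm{G}_{p,I}$.\\
(b) Suppose that $|e|\le A$, and that $\int_B|e(t,x)|\,dx\le AR^{d-\alpha}$ for $t\in I$ and all balls $B$ of radius $R\ge1$. Then $\langle ef\rangle\lesssim A\norm{f}_{p,I}$.\\
(c) If $a_0$ does not depend on time, then $\langle a_0f\rangle\lesssim[a_0]_{\alpha,\infty}(\langle f\rangle+\norm{f}_{p,I})$.
\end{lemma}

\begin{proof}
Let $\phi$ be a bump of radius $R\ge1$. If $\psi(t,\cdot)$ is supported in a fixed ball of radius $3R$, H\"older's inequality gives
\begin{equation}\label{hol}
\Big\lVert\int f\psi\,dx\Big\rVert_{L^p(I)}\lesssim R^{d/p}\norm{f}_{p,I}\,\sup_{t\in I}\norm{\psi(t)}_\infty^{1/p}\norm{\psi(t)}_1^{1/p'} .
\end{equation}
Let $\omega$ be a mollifier supported in the unit ball, and put $\omega_k=2^{-kd}\omega(2^{-k}\cdot)$.

For (a), write $\phi=(\phi-\omega*\phi)+\omega*\phi$, and integrate by parts in the second term. Both $\phi-\omega*\phi$ and $\nabla\omega*\phi$ are $O(R^{-d-1/2})$. So \eqref{hol} gives the factor $R^{-1/2}\le R^{-\theta}$.

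For (b), apply \eqref{hol} to $\psi=e\phi$. This gives the factor $AR^{-\alpha/p'}\le AR^{-\theta}$.

For (c), put $A=[a_0]_{\alpha,\infty}$ and $\psi=a_0\phi$. Then $\norm{\psi}_1\lesssim A$, and $\norm{\psi(\cdot+h)-\psi}_1\lesssim A(|h|/R)^\alpha$ for all $h$. Choose $n$ with $2^n\le R<2^{n+1}$, and write
\[
\psi=(\psi-\omega*\omega*\psi)+\sum_{k=0}^{n-1}(\omega_k+\omega_{k+1})*(\omega_k-\omega_{k+1})*\psi+\omega_n*\omega_n*\psi .
\]
The first term is $O(AR^{-d})$ and has $L^1$ norm $O(AR^{-\alpha})$, so it is handled as in (b). Translates of $\omega_k$ are fixed multiples of bumps of radius $2^k$. Hence, by Minkowski's inequality,
\[
\Big\lVert\int f\,(\omega_k*g)\,dx\Big\rVert_{L^p(I)}\lesssim2^{-k\theta}\langle f\rangle\norm{g}_1 .
\]
The remaining terms therefore contribute at most a constant times
\[
A\langle f\rangle\Big(\sum_{k<n}2^{-k\theta}(2^k/R)^\alpha+2^{-n\theta}\Big)\lesssim A\langle f\rangle R^{-\theta}.\qedhere
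\]
\end{proof}

\begin{proposition}\label{estKT}
The projector $\PP$ is bounded on $X$, and $\norm{e^{t\Delta}m}_X\lesssim\norm{m}_{BMO^{-1}}$. The estimates \eqref{max}, \eqref{conv} and \eqref{lip} hold in $X$ and $V$. Moreover,
\begin{gather}
\norm{\cB F}_X\lesssim|v|_X|w|_X\quad\text{if }|F|\le|v||w|,\label{bilKT}\\
\sqrt t\,\norm{u(t)}_\infty+t\norm{\nabla u(t)}_\infty\lesssim\norm{u}_V.\label{lipKT}
\end{gather}
Lemma \ref{mild} holds in $X$ for $m\in BMO^{-1}$.
\end{proposition}

\begin{proof}
\emph{Step 1. The projector.} Fix $x_0$. Let $(\chi_j)_{j\ge0}$ be a smooth dyadic partition of unity centered at $x_0$, with $\chi_0=1$ on $B(x_0,2)$. Define $\PP f=\sum_j\PP(\chi_jf)$. The term $j=0$ is controlled by the boundedness of $\PP$ on $L^2$ and $L^p$. Let $K$ be the kernel of $\PP$. For $j\ge1$ and $x\in B(x_0,1)$, the entries of $y\mapsto K(x-y)\chi_j(y)$ are bounded multiples of bumps of radius comparable to $2^j$. By \eqref{avg} and the definition of $\langle f\rangle$, the $j$-th term is $O(2^{-j\theta}\norm{f}_X)$ in both local norms. The same estimate shows that the sum does not depend on the center or the scale of the partition. Hence $|\PP f|_X\lesssim\norm{f}_X$.

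Now let the components of $\phi$ be bumps supported in $B(x_0,R)$. By Proposition \ref{Aemb}(iii), $\PP\phi$ is $O(R^{-d})$, with $C^{1/2}$ seminorm $O(R^{-d-1/2})$. For $|x-x_0|\ge2R$ we have $|\nabla^k\PP\phi(x)|\lesssim|x-x_0|^{-d-k}$, $k=0,1$. Thus $\PP\phi$ is a sum of bounded multiples of bumps of radii $2^jR$, $j\ge2$. Since $\PP$ is symmetric and $\sum_j(2^jR)^{-\theta}\lesssim R^{-\theta}$, we get $\langle\PP f\rangle\lesssim\langle f\rangle$.

\emph{Step 2. The free solution.} Only $\langle e^{t\Delta}m\rangle$ has to be estimated. For a bump of radius $R$, we have $\norm{\phi-e^{s\Delta}\phi}_1\lesssim(\sqrt s/R)^{1/2}$. Hence, for $t\in I$,
\[
\Big|\int e^{t\Delta}m\,\phi\,dx\Big|\lesssim\big((\sqrt s/R)^{1/2}+s^{-1/2}\big)\norm{m}_{BMO^{-1}} .
\]
The choice $s=R^{2/3}$ gives the factor $R^{-1/3}\le R^{-\theta}$.

\emph{Step 3. Maximal regularity.} Proposition \ref{Amax} and the Gaussian decay of the heat kernel give
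\[
\norm{\nabla\cH f}_{b,(0,2)}+\norm{\nabla^2\cH f}_{b,(0,2)}\lesssim\norm{f}_{b,(0,2)},\qquad1<b<\infty .
\]
Apply this to $f$ with $b=2$, and to $f\1_{\{t>1/2\}}$ with $b=p$. On $I\times\R^d$, the spatial derivatives of $\cH(f\1_{\{t<1/2\}})$ are bounded by $C\norm{f}_{1,(0,2)}$. Lemma \ref{crit}(a) then gives $\norm{\nabla^2\cH f}_X\lesssim|f|_X$. Since $\partial_t\cH f=f+\Delta\cH f$, the estimate \eqref{max} follows from Step 1, \eqref{hardy} and \eqref{dil}.

\emph{Step 4. The bilinear estimate.} Put $M=|v|_X|w|_X$ and $H=\cH F$. Then
\[
\norm{F}_{1,(0,2)}+\norm{F}_{p/2,(1/2,2)}\lesssim M .
\]
Since $p/2>d+2$, the heat kernel and its gradient lie in $L^{(p/2)'}$ near the origin of space-time. Splitting $F$ at $t=1/2$, we get $|H|+|\nabla H|\lesssim M$ on $I\times\R^d$. By scaling, $|H|\lesssim M$ for all $t>0$. Let $\chi$ be a spatial cutoff at unit scale. Multiply $\partial_tH-\Delta H=F$ by $\chi^2H$ and integrate over $(\tau,2)\times\R^d$. This gives
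\[
\int_\tau^2\!\!\int\chi^2|\nabla H|^2\lesssim\int\chi^2|H(\tau)|^2+\int_0^2\!\!\int|\nabla\chi|^2|H|^2+\chi^2|H||F|\lesssim M^2 .
\]
Let $\tau\to0$. With Lemma \ref{crit}(a), we obtain $\norm{\dv H}_X\lesssim M$. Step 1 now gives \eqref{bilKT}.

\emph{Step 5. The remaining assertions.} Proposition \ref{Aemb}(ii) gives the continuity of $\nabla u$ and \eqref{lipKT}, hence \eqref{lip}. It follows that $|tv\cdot\nabla u|\lesssim\norm{u}_V|v|$. Since $tv\cdot\nabla u=\dv(tv\otimes u)$, Lemma \ref{crit}(a) gives \eqref{conv}. In the proof of Lemma \ref{mild}, only the last sentence changes. The harmonic field $h(t)$ equals its average against a radial mollifier of any radius $R$. By \eqref{avg} and scaling, these averages tend to zero as $R\to\infty$.
\end{proof}

\subsection{The density as a multiplier}\label{s42}
Write $a_0=\rho_0-1$ and $A=[a_0]_{\alpha,\infty}\le1$. We do not need to propagate the regularity of the density. It is enough that particles move by at most $O(\sqrt t)$.

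\begin{lemma}\label{dens}
Let $\rho=1+a$ satisfy Definition \ref{def}(i) and the continuity equation with a divergence free velocity $v$. Assume that $\sqrt t\,|v|\le1/4$, and that $\nabla v$ is locally integrable for $t>0$. Let $0\le s\le2$, and let $Y$ be a measure preserving bijection with $|Y(x)-x|\le2$. Then $e=\rho(s)\circ Y-\rho_0$ satisfies
\begin{equation}\label{sparse}
|e|\le2A,\qquad\int_B|e|\,dx\lesssim AR^{d-\alpha}\quad\text{for all balls $B$ of radius }R\ge1 .
\end{equation}
Moreover, $\norm{af}_X\lesssim A\norm{f}_X$.
\end{lemma}

\begin{proof}
Let $k$ be the mean of $\rho_0$ on $B(x,4)$. By Proposition \ref{ADL},
\begin{align*}
\int_{B(x,1)}|e|&\le\int_{B(x,3)}|\rho(s)-k|+\int_{B(x,1)}|\rho_0-k|\le2\int_{B(x,4)}|\rho_0-k|\\
&\lesssim\int_{|h|\le8}\int_{B(x,4)}|a_0(y+h)-a_0(y)|\,dy\,dh .
\end{align*}
Integrating in $x$ over a ball of radius $R+1$ gives \eqref{sparse}. For the last assertion, write $a=a_0+(\rho-\rho_0)$. Apply Lemma \ref{crit}(c) to the first term. Apply Lemma \ref{crit}(b) to the second, using \eqref{sparse} with $Y$ the identity. The hypotheses are scaling invariant, so the same bound holds for every $\lambda$.
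\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
We check the remaining items of Remark \ref{scheme}, with $|v|_X$ in place of $\norm{v}_X$ in \eqref{bil}. Lemma \ref{dens} applies to $\rho_v$ for $v\in\cK$. It also applies to the density of any solution with $\norm{u_1}_{KT}\le1/4$. For small $A$, it gives \eqref{mult} with $\kappa=1/2$.

It remains to prove Lemma \ref{Leta} when $\rho_1$ is one of these densities. For $0<\sigma<1$, put
\[
W_\sigma(t)=\big[\nabla\Phi_{\sigma t,t}\,z(\sigma t)\big]\circ\Phi_{t,\sigma t},\qquad
e_\sigma(t)=\rho_1(\sigma t)\circ\Phi_{t,\sigma t}-\rho_0 .
\]
By \eqref{flow} and \eqref{dil}, we have $|W_\sigma|_X\lesssim\sigma^{-3/4}|z|_X$. Formula \eqref{eta} becomes
\[
\eta=\rho_0\zeta-t\int_0^1e_\sigma W_\sigma\,d\sigma,\qquad\text{where}\quad\zeta=-t\int_0^1W_\sigma\,d\sigma .
\]
Hence $|\eta/t|_X+|\zeta/t|_X\lesssim|z|_X$. By \eqref{lipKT}, \eqref{bilKT} and \eqref{conv}, this controls $|\eta\cdot\nabla u|_X$ and $\norm{\cB(\eta\otimes Du)}_X$.

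We finally estimate $\langle\eta\cdot\nabla u\rangle$. A measure preserving diffeomorphism pushes divergence free fields forward to divergence free fields. So $\dv\zeta=0$, and $\zeta\cdot\nabla u=\dv(\zeta\otimes u)$. Parts (a) and (c) of Lemma \ref{crit} give
\[
\langle\rho_0\,\zeta\cdot\nabla u\rangle\lesssim|z|_X\norm{u}_V .
\]
For $t\in I$, the function $e_\sigma(t)$ satisfies \eqref{sparse}. Lemma \ref{crit}(b) therefore gives
\[
\langle t\,e_\sigma W_\sigma\cdot\nabla u\rangle\lesssim\sigma^{-3/4}|z|_X\norm{u}_V .
\]
Integration in $\sigma$ proves \eqref{etaest}.

We obtain a solution with $\norm{u}_V\lesssim\norm{m_0}_{BMO^{-1}}$. By \eqref{lipKT}, $\norm{u}_{KT}\lesssim\norm{u}_V$. For a bump of radius $R\ge1$, the function $t\mapsto\int u\phi\,dx$ is $O(R^{-\theta})$ in $W^{1,p}(I)$, hence uniformly on $I$. By scaling, this is \eqref{decay}. Conversely, a solution $u_1$ which satisfies \eqref{decay} and has small $KT$ norm belongs to $X$, with $|u_1|_X$ small. It coincides with $u$ by Remark \ref{scheme}.
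\end{proof}

\subsection{Finite energy data}\label{s43}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We now obtain the decay at large scales from integrability. Put
\[
\norm{f}_*=\sup_{\tau>0}\tau^{1/2-2/p}\norm{f}_{L^p((\tau,2\tau)\times\R^d)} .
\]
Then $\norm{f_\lambda}_*=\lambda^{(2-d)/p}\norm{f}_*$ and $\norm{f(\sigma\,\cdot)}_*=\sigma^{1/p-1/2}\norm{f}_*$. Since $\beta=2/p$, interpolation between $L^2$ and $L^\infty$ gives
\begin{equation}\label{star}
\norm{f}_*\lesssim\norm{f}_{L^\infty_tL^2_x}^{\beta}\norm{f}_{KT}^{1-\beta}.
\end{equation}
In particular, $\norm{e^{t\Delta}m_0}_*\lesssim c$.

\emph{Step 1. Estimates in the new norm.} The estimate \eqref{max} holds for $\norm{\cdot}_*$. Indeed, on $I$ the part $f\1_{\{t>1/2\}}$ is handled by Proposition \ref{Amax}. The other part contributes at most $C\int_0^{1/2}\norm{f(s)}_p\,ds\lesssim\norm{f}_*$, and we conclude with \eqref{hardy}.

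Let $|F|\le|v||w|$. For $t\in I$, the kernel bounds used for \eqref{bilKT} give
\[
|\nabla\cH F(t,x)|\lesssim\sum_{\sigma=2^{-k},\,k\ge0}\sigma\int e^{-|x-y|}\norm{F(\sigma\,\cdot)}_{L^{p/2}(I\times B(y,1))}\,dy .
\]
By \eqref{dil}, the last norm is at most $C\sigma^{-1/2}|v|_X\norm{w(\sigma\,\cdot)}_{L^p(I\times B(y,1))}$. Taking the $L^p$ norm in $x$, we find
\[
\norm{\cB F}_*\lesssim\sum_\sigma\sigma^{1/p}\,|v|_X\norm{w}_*\lesssim|v|_X\norm{w}_* .
\]
Also $\norm{W_\sigma}_*\lesssim\sigma^{-3/4}\norm{z}_*$, so $\norm{\eta/t}_*\lesssim\norm{z}_*$. With \eqref{lipKT}, and with $V$ as in Section \ref{s41}, we obtain
\[
\norm{tv\cdot\nabla u}_*\lesssim\norm{v}_*\norm{u}_V,\qquad
\norm{\eta\cdot\nabla u}_*+\norm{\cB(\eta\otimes Du)}_*\lesssim\norm{z}_*\norm{u}_V .
\]

\emph{Step 2. Existence.} We apply Remark \ref{scheme} with the norm $\norm{\cdot}_X+\norm{\cdot}_*$. The oscillation of $\rho_0$ was used only to bound $\langle g_\lambda\rangle$ for $g=af$ and $g=\eta\cdot\nabla u$. Consider a bump of radius $R\ge1$. If $\lambda R\le1$, those arguments involve $\rho_0$ only on balls of radius $O(1)$ in the original variables. They remain valid with $A=[a_0]_{\alpha,1}$. If $\lambda R\ge1$, H\"older's inequality gives
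\[
\Big\lVert\int g_\lambda\phi\,dx\Big\rVert_{L^p(I)}\lesssim R^{-d/p}\lambda^{(2-d)/p}\norm{g}_*\le R^{-2/p}\norm{g}_*\le R^{-\theta}\norm{g}_* .
\]
Here $\norm{af}_*\le A\norm{f}_*$, and $\norm{\eta\cdot\nabla u}_*$ was estimated in Step 1. So the contraction argument produces a solution with $\norm{u}_{KT}\lesssim c$. It belongs to $L^\infty_tL^2_x$ by Step 4 in the proof of Theorem \ref{T1}, with $b=2$. That argument needs only the smallness of $\norm{a}_\infty$ and of $\sqrt t\,\norm{u(t)}_\infty$.

\emph{Step 3. Uniqueness.} Let $u_1$ be another solution in the stated class, and put $w=u_1-u$. Then $|w|_X<\infty$, and $\norm{w}_*<\infty$ by \eqref{star}. Lemma \ref{key} applies, since it needs only local integrability. Lemma \ref{mild} holds for $\norm{\cdot}_*$ with its original proof. Thus \eqref{w} holds with $z=w$. Step 1 gives $\norm{w}_*\le C(c+\eps)\norm{w}_*$. Hence $w=0$, and the densities agree by Lemma \ref{key}.
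\end{proof}

\subsection{Failure of the estimate for a periodic density}\label{s44}

\begin{proof}[Proof of Proposition \ref{P}]
Suppose that the statement fails for some $M$. Fix a Schwartz field $m$, and let $(\rho^\nu,u^\nu)$ be the solution with momentum $\nu m$. Along a sequence $\nu\to0$ we have $\sqrt t\,|u^\nu/\nu|\le M\norm{m}_{BMO^{-1}}$. The fields $u^\nu/\nu$ are bounded in $X_\infty$, and $|\rho^\nu-\rho_0|\le C_m\nu\sqrt t$. So a weak limit $u\in X_\infty$ solves \eqref{weak} with $\rho=\rho_0$ and $v=0$, and it obeys the same pointwise bound.

Put $U=\int_0^\infty e^{-t}u(t)\,dt\in L^{2d}$ and $G=(1-\Delta)^{-1}\PP$. Then $U=G(m-\gamma\cos x_1\,U)$. For small $\gamma$, we conclude that
\begin{equation}\label{res}
U=\sum_{n\ge0}(-\gamma G\cos x_1)^nGm\quad\text{in }L^2\cap L^{2d},\qquad\norm{U}_\infty\lesssim M\norm{m}_{BMO^{-1}} .
\end{equation}
By linearity, this bound extends to complex $m$.

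Take $m=e^{ix_1}g(x)e_2$ with $\hat g\in C_c^\infty(B(0,1/4))$. The spectrum of $m$ lies in a fixed annulus, so $\norm{m}_{BMO^{-1}}\lesssim\norm{g}_\infty$. The spectrum of $U$ lies in $B(0,1/4)+\mathbb Ze_1$. On $B(0,1/4)$ we have $\hat U=\mu\hat g$, for a vector-valued symbol $\mu$ independent of $g$. The symbol $G(\xi)$ has norm at most $1$, so the $n$-th term of \eqref{res} contributes at most $\gamma^n$ to $\mu$. Hence $\mu$ is continuous away from $0$, and
\[
\xi\cdot\mu(\xi)=0,\qquad\Big|\mu(\xi)+\frac\gamma2G(\xi)G(\xi+e_1)e_2\Big|\le2\gamma^2 .
\]

Applying a smooth frequency cutoff to $U$, we obtain $\norm{\mathcal F^{-1}(\mu\hat g)}_\infty\lesssim M\norm{g}_\infty$. By the Riesz representation theorem, $\chi\mu$ is the Fourier transform of a finite measure for every $\chi\in C_c^\infty(B(0,1/4))$. So $\mu$ has a limit at $0$. This limit is orthogonal to every direction, hence it is zero. However, $G(se_1)G((1+s)e_1)e_2\to e_2/2$ as $s\to0$. Therefore
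\[
\liminf_{s\to0}|\mu(se_1)|\ge\gamma/4-2\gamma^2>0\quad\text{for }\gamma<1/8,
\]
which is a contradiction.
\end{proof}

\appendix
\section{Lorentz spaces and standard estimates}\label{sA}

For $1<q<\infty$, we equip $L^{q,r}(0,\infty)$ with the norm $\norm{t^{1/q}h^{**}}_{L^r(dt/t)}$. Here $h^{**}(t)$ is the mean over $(0,t)$ of the decreasing rearrangement of $|h|$. This is a Banach norm with the Fatou property, and $\norm{h(\sigma\,\cdot)}_{L^{q,r}}=\sigma^{-1/q}\norm{h}_{L^{q,r}}$. If $1<q_1<q<q_2<\infty$ and $1/q=(1-\vartheta)/q_1+\vartheta/q_2$, then
\[
(L^{q_1}_tL^p_x,L^{q_2}_tL^p_x)_{\vartheta,r}=L^{q,r}_tL^p_x,
\]
see \cite{BL}. For $2<q<\infty$, the inequalities of O'Neil \cite{ON} give the continuous inclusions
\begin{equation}\label{oneil}
L^{q',\infty}\cdot L^{q,1}\subset L^1,\qquad L^{q,\infty}\cdot L^{q,r}\subset L^{q/2,r},\qquad L^{q',\infty}*L^{q/2,r}\subset L^{q,r}.
\end{equation}
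Integrating the square of the rearrangement, we also have
\begin{equation}\label{L2}
\norm{h}_{L^2(0,T)}\lesssim T^{1/2-1/q}\norm{h}_{L^{q,\infty}} .
\end{equation}

\begin{proposition}[Maximal regularity, see {\cite[Chapter 7]{LR}}]\label{Amax}
For $1<b,s<\infty$, the operators $\partial_t\cH$ and $\nabla^2\cH$ are bounded on $L^s(0,T;L^b)$, uniformly in $0<T\le\infty$.
\end{proposition}

The next proposition collects the classical trace, parabolic Sobolev and Schauder estimates.

\begin{proposition}\label{Aemb}
Let $I=(1,2)$.\\
(i) The space $H^1(I;L^p)\cap L^2(I;W^{2,p})$ embeds in $C(\bar I;B^1_{p,2})$. For $p>d$, it therefore embeds in $C(\bar I;L^p\cap L^\infty)$.\\
(ii) Let $p>d+2$ and $Q=I\times B(x,1)$. If $u,\partial_tu,\nabla^2u\in L^p(Q)$, then $u$ and $\nabla u$ are continuous on $\bar Q$. They are bounded by a constant times the sum of these three norms.\\
(iii) If $\phi\in C^{1/2}$ is supported in a unit ball, then $\norm{\PP\phi}_{C^{1/2}}\lesssim\norm{\phi}_{C^{1/2}}$.
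\end{proposition}

\begin{proposition}\label{ADL}
Let $\rho$ and $v$ be as in Lemma \ref{dens}. For every constant $k$,
\[
\int_{B(x,R)}|\rho(t)-k|\le\int_{B(x,R+\sqrt t/2)}|\rho_0-k| .
\]
\end{proposition}

\begin{proof}
By DiPerna and Lions \cite{DL}, a bounded solution of the continuity equation with a divergence free velocity in $L^1_{loc}W^{1,1}_{loc}$ is renormalized. So $|\rho-k|$ solves the same equation for positive times. Test it with $\chi(|y-x|+\sqrt s/2)$, where $\chi\ge0$ is smooth, nonincreasing, and zero for large arguments. Since $|v|\le1/(4\sqrt s)$, the resulting integral is nonincreasing in $s$. Use the continuity of $\rho$ at $s=0$, and let $\chi$ tend to the indicator function of $[0,R+\sqrt t/2]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} H. Abidi, M. Paicu, Existence globale pour un fluide inhomog\`ene, Ann. Inst. Fourier 57 (2007).
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
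\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008).
\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes, K. Fellner, Improved duality estimates and applications to reaction-diffusion equations, Comm. Partial Differential Equations 39 (2014).
\bibitem{Can} M. Cannone, A generalization of a theorem by Kato on Navier--Stokes equations, Rev. Mat. Iberoamericana 13 (1997).
\bibitem{Dan} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003).
\bibitem{DM} R. Danchin, P. B. Mucha, A Lagrangian approach for the incompressible Navier--Stokes equations with variable density, Comm. Pure Appl. Math. 65 (2012).
\bibitem{DMT} R. Danchin, P. B. Mucha, P. Tolksdorf, Lorentz spaces in action on pressureless systems arising from models of collective behavior, J. Evol. Equ. 21 (2021).
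\bibitem{DV} R. Danchin, I. Vasilyev, Density-dependent incompressible Navier--Stokes equations in critical tent spaces, preprint, 2023.
\bibitem{DW} R. Danchin, S. Wang, Global unique solutions for the inhomogeneous Navier--Stokes equations with only bounded density, in critical regularity spaces, Comm. Math. Phys. 399 (2023).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989).
\bibitem{FJR} E. B. Fabes, B. F. Jones, N. M. Rivi\`ere, The initial value problem for the Navier--Stokes equations with data in $L^p$, Arch. Rational Mech. Anal. 45 (1972).
\bibitem{FK} H. Fujita, T. Kato, On the Navier--Stokes initial value problem I, Arch. Rational Mech. Anal. 16 (1964).
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei, Z. Zhang, Global well-posedness of inhomogeneous Navier--Stokes equations with bounded density, arXiv:2406.19907.
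\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang, Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier--Stokes system, preprint, 2024.
\bibitem{Hoff} D. Hoff, Uniqueness of weak solutions of the Navier--Stokes equations of multidimensional, compressible flow, SIAM J. Math. Anal. 37 (2006).
\bibitem{HN} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang, Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier--Stokes system with initial velocity in $VMO^{-1}$, arXiv:2606.20207.
\bibitem{HPZ} J. Huang, M. Paicu, P. Zhang, Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity, Arch. Ration. Mech. Anal. 209 (2013).
\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).
\bibitem{KL} H. Koch, T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012).
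\bibitem{KT} H. Koch, D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001).
\bibitem{LR} P. G. Lemari\'e-Rieusset, \emph{Recent Developments in the Navier--Stokes Problem}, Chapman \& Hall/CRC, 2002.
\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1}, Oxford University Press, 1996.
\bibitem{Nam} K. Nam, Stochastic differential equations with critical drifts, Stochastic Process. Appl. 130 (2020).
\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, Duke Math. J. 30 (1963).
\end{thebibliography}

\end{document}
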